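\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde A}
\newcommand{\tC}{\widetilde C}
\newcommand{\mo}[1]{\langle #1\rangle}

\title{Cubes of Legendre functions and a finite Ap\'ery limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tasaka conjectured, and Bachmann proved, that the quotient of two solutions of a certain second-order recurrence at the index $p-1$ is congruent to $2B_{p-3}/63$ modulo $p$. We give a short proof of Bachmann's theorem, including its congruences modulo $p^2$. The cube of the Legendre function of the second kind yields a solution modulo $p$ which starts at $2B_{p-3}$ and is an empty sum beyond the index $p/4$. One telescoping sum carries this information to the index $p-1$.
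\end{abstract}
\maketitle

\section{Introduction}

Ap\'ery \cite{A} approximated $\zeta(3)$ by dividing one solution of a three-term recurrence by another, and limits obtained in this way now carry his name. This note concerns recurrence no.~28 in the tables \cite{AESZ}, namely
\begin{equation}\label{eq:rec}
 (n+1)^4u_{n+1}=P(n)u_n-4n^2(16n^2-1)u_{n-1}\qquad(n\geq1),
\end{equation}
where $P(n)=65n^4+130n^3+105n^2+40n+6$. Let
\[
 A=(1,6,126,3948,\ldots),\qquad
 C=\left(0,1,\frac{173}{8},\frac{73219}{108},\ldots\right)
\]
be the solutions with $(A_0,A_1)=(1,6)$ and $(C_0,C_1)=(0,1)$. As predicted by Panzer, $C_n/A_n$ tends to $\zeta(3)/7$. See \cite{B} for a proof and for the history.

In the Kaneko--Zagier theory of finite multiple zeta values, the counterpart of $\zeta(3)$ is
\[
 Z(3)=\left(\frac{B_{p-3}}3\bmod p\right)_p\ \in\
 \cA=\prod_{p}\Z/p\Z\Big/\bigoplus_{p}\Z/p\Z\,,
\]
where $p$ runs over the primes and $B_k$ denotes the Bernoulli numbers. Tasaka conjectured the identity $(C_{p-1}/A_{p-1})_p=\frac2{21}Z(3)$. Bachmann \cite{B} proved a sharper statement and compared it with the numbers
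\[
 \mathcal E_N=\sum_{j=1}^{(N-1)/2}\frac{(-1)^{j-1}q_N^{2j}}{[j]_{q_N}^3},
 \qquad q_N=e^{2\pi i/N},\qquad [j]_q=\frac{1-q^j}{1-q},
\]
defined for odd $N\geq5$. With the identification $\Z[q_p]/(1-q_p)=\Z/p\Z$, his result reads as follows.

\begin{mainthm}[Bachmann]\leavevmode
\begin{enumerate}[(i)]
\item If $p\geq11$ is prime, then
\begin{equation}\label{eq:main}
 A_{p-1}\equiv-3p\pmod{p^2},\qquad
 C_{p-1}\equiv-\frac{2p}{21}B_{p-3}\pmod{p^2},
\end{equation}
and $\mathcal E_p\equiv\frac14B_{p-3}\pmod{1-q_p}$. Consequently, in $\cA$,
\begin{equation}\label{eq:algebraic}
 \bigl(\mathcal E_p\bmod(1-q_p)\bigr)_p
 =\frac{63}8\left(\frac{C_{p-1}}{A_{p-1}}\right)_p=\frac34Z(3)\,.
\end{equation}
\item As $N\to\infty$ through odd integers, $\mathcal E_N\to\frac34\zeta(3)$.
\end{enumerate}
\end{mainthm}

The difficulty lies in the congruence for $C_{p-1}$. Bachmann builds a two-index family of vectors, proves that it satisfies a second recurrence, and identifies its diagonal with $A$ and $C$. He evaluates the diagonal near $p/4$, separately for $p\equiv1$ and $p\equiv3\pmod4$, and then tracks both solutions through the indices at which \eqref{eq:rec} degenerates modulo $p$. He also reports that Sun communicated another proof of Tasaka's identity, which we have not seen.

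We replace the two-index family by an explicit finite sum. The number $A_n$ is the coefficient of $X^n$ in the cube of the Legendre polynomial $\mathsf P_n(1+2X)$. The short computation that proves this also shows that the coefficient of $X^{n-p}$ in the cube of the Legendre function $-2\mathsf Q_n(1+2X)$ solves \eqref{eq:rec} modulo $p$ (Proposition~\ref{prop:cubes}). By its initial values, this solution is $2B_{p-3}A_n-42C_n$, and for degree reasons it is zero when $4n+3>p$. A telescoping sum then gives $C_{p-1}$ modulo $p^2$. There is no case distinction, no non-vanishing statement to prove, and no need to quote a binomial formula for $A_n$.

The plan of first showing $21C_n\equiv B_{p-3}A_n$ for large $n<p$, and then using the Wronskian and the symmetry $n\mapsto-1-n$, is taken from \cite{B}. So is the brief treatment of $\mathcal E_N$ in Section~\ref{sec:roots}, which goes back to Bachmann, Takeyama, and Tasaka \cite{BTT}. Up to normalization, our triple sum for $A_n$ is the formula of Panzer and Yeats for the Martin sequence of $K_5$, from which they deduce the first congruence in \eqref{eq:main} \cite[Lemma~6.33]{PY}. The initial value of our solution modulo $p$ is a congruence of Zhao \cite{Z}. We prove everything that we use from these papers.

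\section{From Legendre functions to the Ap\'ery recurrence}\label{sec:cubes}

This section produces two solutions of \eqref{eq:rec}, one over $\Z$ and one modulo $p$, from a single calculation.

\begin{definition}
For $n\geq0$, define $f_n,g_n\colon\Z\to\Q$ by
\begin{align*}
 f_n(t)&=\binom nt\binom{n+t}t&&(0\leq t\leq n),\\
 g_n(-m)&=(-1)^{m+n}\frac{(m-1)!^2}{(m-n-1)!\,(m+n)!}&&(m\geq n+1),
\end{align*}
all other values being zero. For $s\in\Z$, form the finite sums
\[
 F_n(s)=\sum_{a+b+c=s}f_n(a)f_n(b)f_n(c),\qquad
 G_n(s)=\sum_{a+b+c=s}g_n(a)g_n(b)g_n(c).
\]
\end{definition}

Thus $f_n(t)$ is the coefficient of $X^t$ in $\mathsf P_n(1+2X)$, and $g_n(t)$ is the coefficient of $X^t$ in the expansion of $-2\mathsf Q_n(1+2X)$ at infinity. The proofs use only the explicit formulas.

\begin{proposition}\label{prop:cubes}\leavevmode
\begin{enumerate}[(i)]
\item We have $A_n=F_n(n)$ for all $n\geq0$. In particular, $A_n\in\Z$.
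\item For every prime $p$, the numbers $G_n(n-p)$, $n\geq0$, are $p$-integral and satisfy \eqref{eq:rec} modulo $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(h,S)$ be $(f,F)$ or $(g,G)$, and fix $n\geq1$. In these two cases put, respectively,
\[
 d(t)=\frac{(n+t-1)!}{t!^2\,(n-t)!}\quad(0\leq t\leq n),\qquad
 d(-m)=\frac{(-1)^{m+n-1}(m-1)!^2}{(m-n)!\,(m+n)!}\quad(m\geq n),
\]
and $d=0$ elsewhere. Comparing factorials gives, for every $t\in\Z$,
\begin{gather}
 h_n(t)=(n+t)d(t),\qquad h_{n-1}(t)=(n-t)d(t),\label{eq:hd}\\
 (t+1)^2d(t+1)=(n^2-t^2)d(t).\label{eq:shift}
\end{gather}
At the ends of the support of $d$, both sides of \eqref{eq:shift} are zero.

For a polynomial $\phi$ in $a,b,c$, write
\[
 \mo{\phi}_s=\sum_{a+b+c=s}\phi\,d(a)d(b)d(c),
\]
and set $x_s=\mo1_s$, $y_s=\mo{ab+bc+ca}_s$, and $z_s=\mo{abc}_s$. By \eqref{eq:hd},
\begin{equation}\label{eq:S}
 S_n(s)=n^2(n+s)x_s+ny_s+z_s,\qquad
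 S_{n-1}(s)=n^2(n-s)x_s+ny_s-z_s.
\end{equation}
If $\psi$ depends only on $b$ and $c$, then shifting $a$ by one and using \eqref{eq:shift} gives
\[
 \mo{a^2\psi}_{s+1}=n^2\mo{\psi}_s-\mo{a^2\psi}_s\,.
\]
Take $\psi=1,\ b+c,\ bc$. By symmetry in $a,b,c$, the corresponding values of $3\mo\psi_s$ are $3x_s$, $2sx_s$, $y_s$, and those of $3\mo{a^2\psi}_s$ are $s^2x_s-2y_s$, $sy_s-3z_s$, $sz_s$. Hence
\begin{equation}\label{eq:system}
\begin{aligned}
 (s+1)^2x_{s+1}-2y_{s+1}&=(3n^2-s^2)x_s+2y_s,\\
 (s+1)y_{s+1}-3z_{s+1}&=2n^2sx_s-sy_s+3z_s,\\
 (s+1)z_{s+1}&=n^2y_s-sz_s.
\end{aligned}
\end{equation}

(i) Put $u_k=F_k(k)$ and $w_k=F_k(k+1)$. Then \eqref{eq:S} reads
\begin{align*}
 u_{n-1}&=n^2x_{n-1}+ny_{n-1}-z_{n-1},& w_{n-1}&=ny_n-z_n,\\
 u_n&=2n^3x_n+ny_n+z_n,& w_n&=n^2(2n+1)x_{n+1}+ny_{n+1}+z_{n+1}.
\end{align*}
Adding the three equations \eqref{eq:system} at $s=n-1$ with the weights $2n^2$, $-2n$, $2$ gives
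\begin{equation}\label{eq:first}
 n(u_n-7w_{n-1})=2(4n-1)u_{n-1}.
\end{equation}
Next take $s=n$ in \eqref{eq:system} and multiply the first equation by $n$. The right-hand sides are then $u_n+w_{n-1}$, $u_n-2w_{n-1}$, and $nw_{n-1}$. With the weights
\[
 n(n+1)^2(2n+1),\qquad n(n+1)(5n^2+4n+1),\qquad 16n^3+15n^2+6n+1,
\]
the left-hand sides add up to $(n+1)^4w_n$. Therefore
\begin{equation}\label{eq:second}
 (n+1)^4w_n=n(n+1)(7n^2+7n+2)u_n+2n^3(4n+1)w_{n-1}.
\end{equation}
Both relations hold for all $n\geq1$. Multiply \eqref{eq:second} by $7$, and remove $w_{n-1}$ and $w_n$ by means of \eqref{eq:first} at $n$ and $n+1$. The result is \eqref{eq:rec}, because
\[
 2(4n+3)(n+1)^3+7n(n+1)(7n^2+7n+2)+2n^3(4n+1)=P(n).
\]
Since $u_0=1$ and $u_1=6$, we get $u_n=A_n$.

(ii) Now put $u_k=G_k(k-p)$ and $w_k=G_k(k+1-p)$. Let $s\geq n-1-p$. In a nonzero term of $\mo\phi_s$ we have $a,b,c\leq-n$, so each $m\in\{-a,-b,-c\}$ satisfies
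\[
 m+n\leq-s-n\leq p+1-2n<p.
\]
Hence $x_s,y_s,z_s$ are $p$-integral, and by \eqref{eq:S} so are $u_{n-1},u_n,w_{n-1},w_n$. The coefficients in \eqref{eq:S} and \eqref{eq:system} depend modulo $p$ only on $s\bmod p$, and in (i) we only formed integer linear combinations of these equations. The same combinations, with every $s$ lowered by $p$, prove \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:rec} modulo $p$.
\end{proof}

\section{The algebraic limit}\label{sec:algebraic}

We turn to the congruences \eqref{eq:main}. Fix a prime $p\geq11$ and set
\[
 M=\frac{p-1}2,\qquad \lambda=\frac{B_{p-3}}{21},\qquad
 H_n^{(k)}=\sum_{j=1}^n\frac1{j^k},\qquad H_n=H_n^{(1)}.
\]
By the von Staudt--Clausen theorem, $B_0,\ldots,B_{p-3}$ are $p$-integral, and hence so is $\lambda$.

\subsection{The second solution modulo \texorpdfstring{$p$}{p}}
The Bernoulli number enters through the following classical congruences (see, for instance, \cite[Section~5]{S}). We recall the standard proof.

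\begin{lemma}\label{lem:harmonic}
We have $H_{p-1}\equiv0$ and $H_M^{(3)}\equiv-2B_{p-3}$ modulo $p$, and $H_{p-1}^{(2)}\equiv\frac23pB_{p-3}$ modulo $p^2$.
\end{lemma}

\begin{proof}
The first congruence follows by pairing $j$ with $p-j$. For the second, use $M+1\equiv\frac12$ and the value $B_k(\frac12)=(2^{1-k}-1)B_k$ of the Bernoulli polynomial:
\[
 H_M^{(3)}\equiv\sum_{j=1}^Mj^{p-4}
 =\frac{B_{p-3}(M+1)-B_{p-3}}{p-3}
 \equiv\frac{2^{4-p}-2}{-3}B_{p-3}\equiv-2B_{p-3}\pmod p.
\]
For the third, sum $j^{-2}+(p-j)^{-2}\equiv2j^{-2}+2pj^{-3}\pmod{p^2}$ once over $j=1,2,\ldots,M$ and once over $j=2,4,\ldots,2M$. This gives
\[
 H_{p-1}^{(2)}\equiv2H_M^{(2)}+2pH_M^{(3)},\qquad
 4H_{p-1}^{(2)}\equiv2H_M^{(2)}+pH_M^{(3)}\pmod{p^2},
\]
and so $3H_{p-1}^{(2)}\equiv-pH_M^{(3)}\equiv2pB_{p-3}\pmod{p^2}$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
For $0\leq n\leq p-1$, the number $C_n$ is $p$-integral and
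\begin{equation}\label{eq:G}
 42(\lambda A_n-C_n)\equiv G_n(n-p)\pmod p.
\end{equation}
In particular, $C_n\equiv\lambda A_n\pmod p$ for $(p-3)/4<n\leq p-1$.
\end{proposition}

\begin{proof}
The leading coefficient of \eqref{eq:rec} is prime to $p$ for $n\leq p-2$. This gives the integrality and, by Proposition~\ref{prop:cubes}(ii), reduces \eqref{eq:G} to the cases $n=0,1$.

We have $g_0(-m)=(-1)^m/m$ for $m\geq1$. Summing over positive integers, we find
\[
 (-1)^NG_0(-N)=\sum_{a+b+c=N}\frac1{abc}
 =\frac3N\sum_{a+b<N}\frac1{ab}
 =\frac6N\sum_{i<j<N}\frac1{ij}
 =\frac3N\Bigl(H_{N-1}^2-H_{N-1}^{(2)}\Bigr).
\]
Here we used $\frac{a+b+c}{abc}=\frac1{ab}+\frac1{bc}+\frac1{ca}$ and $\frac1{ab}=\frac1{a(a+b)}+\frac1{b(a+b)}$. Take $N=p$ and $N=p-1$. Lemma~\ref{lem:harmonic}, which also gives $H_{p-2}\equiv1$ and $H_{p-2}^{(2)}\equiv-1\pmod p$, yields
\[
 G_0(-p)\equiv2B_{p-3}=42\lambda,\qquad G_0(1-p)\equiv-6\pmod p.
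\]
The first of these is Zhao's congruence, and it is the case $n=0$. The case $n=1$ follows from \eqref{eq:first} modulo $p$:
\[
 G_1(1-p)\equiv6G_0(-p)+7G_0(1-p)\equiv42(6\lambda-1)\pmod p.
\]
Finally, $g_n(t)=0$ for $t>-n-1$. Hence $G_n(n-p)=0$ when $n-p>-3n-3$, that is, when $n>(p-3)/4$.
\end{proof}

\subsection{The values at the endpoint}
To clear denominators, put $\tA_n=n!^4A_n$ and $\tC_n=n!^4C_n$. These sequences satisfy
\begin{equation}\label{eq:monic}
 v_{n+1}=P(n)v_n-\beta_nv_{n-1},\qquad \beta_n=4n^6(4n-1)(4n+1),
\end{equation}
so their terms are integers.

\begin{lemma}\label{lem:endpoint}
Modulo $p^2$, we have $A_{p-1}\equiv\tA_{p-1}\equiv-3p$, $\tA_p\equiv0$, and $\tC_p\equiv p$.
\end{lemma}

\begin{proof}
For $1\leq t\leq p-1$, the prime $p$ divides $\binom{p-1+t}t$ and hence $f_{p-1}(t)$. In $F_{p-1}(p-1)$, only the three terms with two indices equal to zero survive modulo $p^2$. Thus
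\[
 A_{p-1}\equiv3\binom{2p-2}{p-1}=3p\,\frac{(p+1)\cdots(2p-2)}{(p-1)!}\equiv-3p\pmod{p^2}.
\]
By Wilson's theorem the same holds for $\tA_{p-1}$. Since $A_p\in\Z$, we have $p^4\mid\tA_p$.

By \eqref{eq:monic}, the Wronskian $\tA_n\tC_{n+1}-\tA_{n+1}\tC_n$ equals $\beta_1\cdots\beta_n$. Therefore
\[
 \tA_{p-1}\tC_p\equiv4^{p-1}(p-1)!^6\cdot1\cdot3\cdot5\cdots(4p-3)\equiv-3p^2\pmod{p^3}.
\]
For the last step, observe that $1,3,\ldots,4p-1$ cover each residue class modulo $p$ twice. The multiples of $p$ among them are $p$ and $3p$, the others have product congruent to $(p-1)!^2\equiv1$, and the omitted factor $4p-1$ is congruent to $-1$. Dividing by $\tA_{p-1}$ gives $\tC_p\equiv p\pmod{p^2}$.
\end{proof}

\subsection{Folding the recurrence}
Let $v_n=\tC_n-\lambda\tA_n$. This is a $p$-integral solution of \eqref{eq:monic} with $v_0=-\lambda$ and $v_1=1-6\lambda$, and Proposition~\ref{prop:vanishing} implies
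\begin{equation}\label{eq:upper-half}
 v_n\equiv0\pmod p\qquad(M-1\leq n\leq p-1).
\end{equation}
We gain a second factor of $p$ by pairing $v$ with its mirror image, as in the discrete Green formula.

\begin{lemma}\label{lem:fold}
We have $v_{p-1}\equiv\lambda v_p\pmod{p^2}$.
\end{lemma}

\begin{proof}
Put $\Omega_k=v_kv_{p-k}-\beta_{p-k}v_{k-1}v_{p-k-1}$. For $1\leq k\leq M$, equation \eqref{eq:monic} at $n=p-k-1$ gives
\[
 \Omega_{k+1}-\Omega_k
 =v_{p-k-1}\bigl(v_{k+1}-P(p-k-1)v_k+\beta_{p-k}v_{k-1}\bigr).
\]
The first factor is divisible by $p$ by \eqref{eq:upper-half}. So is the second, by \eqref{eq:monic} at $n=k$ and the symmetries $P(-1-k)=P(k)$ and $\beta_{-k}=\beta_k$. Using \eqref{eq:upper-half} once more, we obtain
\[
 \Omega_1\equiv\Omega_{M+1}=v_M(v_{M+1}-\beta_Mv_{M-1})\equiv0\pmod{p^2}.
\]
On the other hand, \eqref{eq:monic} at $n=p-1$ gives
\[
 \Omega_1=v_0v_p+\bigl(v_1-P(p-1)v_0\bigr)v_{p-1}
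 \equiv-\lambda v_p+v_{p-1}\pmod{p^2},
\]
because $P(p-1)\equiv6$ and $v_{p-1}\equiv0\pmod p$.
\end{proof}

By Lemma~\ref{lem:endpoint} we have $v_p\equiv p\pmod{p^2}$, and the two lemmas together give
\[
 \tC_{p-1}=v_{p-1}+\lambda\tA_{p-1}\equiv\lambda p-3\lambda p=-\frac{2p}{21}B_{p-3}\pmod{p^2}.
\]
As $(p-1)!^4\equiv1\pmod p$, the same congruence holds for $C_{p-1}$. Both congruences in \eqref{eq:main} are now proved.

\section{The two limits at roots of unity}\label{sec:roots}

The assertions about $\mathcal E_N$ do not involve the recurrence, and we argue as in \cite{B,BTT}. Let $p$ and $M$ be as in Section~\ref{sec:algebraic}. For $0<j<p$, the element $[j]_{q_p}$ is a unit of $\Z[q_p]$ congruent to $j$ modulo $1-q_p$. Replacing each odd $j\leq M$ by the even number $p-j$, and applying Lemma~\ref{lem:harmonic}, we get
\[
 \mathcal E_p\equiv\sum_{j=1}^M\frac{(-1)^{j-1}}{j^3}
 \equiv-\sum_{\substack{0<j<p\\ j\text{ even}}}\frac1{j^3}
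 =-\frac18H_M^{(3)}\equiv\frac14B_{p-3}\pmod{1-q_p}.
\]
By \eqref{eq:main}, the quotient $C_{p-1}/A_{p-1}$ is $p$-integral and congruent to $\frac2{63}B_{p-3}$ modulo $p$. This gives \eqref{eq:algebraic} and finishes part (i) of the Main Theorem.

For part (ii), let $N$ be odd and $1\leq j\leq(N-1)/2$. Since $2\theta/\pi\leq\sin\theta\leq\theta$ on $[0,\pi/2]$, we have
\[
 \bigl|[j]_{q_N}\bigr|=\frac{\sin(\pi j/N)}{\sin(\pi/N)}\geq\frac{2j}\pi\,.
\]
So the $j$-th term of $\mathcal E_N$ has absolute value at most $(\pi/2j)^3$, independently of $N$, and it tends to $(-1)^{j-1}/j^3$ as $N\to\infty$. By dominated convergence,
\[
 \lim_{\substack{N\to\infty\\N\text{ odd}}}\mathcal E_N
 =\sum_{j\geq1}\frac{(-1)^{j-1}}{j^3}=\frac34\zeta(3)\,.
\]
The proof of the Main Theorem is complete.

\end{document}
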